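\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lema}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\g{\mathfrak{g}}
\def\k{\mathfrak{k}}
\def\p{\mathfrak{p}}
\def\t{\mathfrak{t}}
\def\e{\mathfrak{e}}
\def\f{\mathfrak{f}}
\def\cL{\mathcal{L}}
\def\cW{\mathcal{W}}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{The normal holonomy groups of coisotropic submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the restricted normal holonomy groups of coisotropic submanifolds of complex space forms. Di Scala and Vittone proved that such a group acts as the holonomy representation of a Riemannian symmetric space. We show that eleven irreducible representations, among them that of the Cayley plane, never occur as factors, and that every product of the remaining ones occurs. The same classification holds for arbitrary submanifolds of real space forms. This decides the eleven cases left open by the work of Heintze and Olmos.
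\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to determine which groups are normal holonomy groups of coisotropic submanifolds of complex space forms.

For submanifolds of real space forms, the \emph{Normal Holonomy Theorem} of Olmos \cite{Ol} says that the restricted normal holonomy group acts, up to a trivial factor, as an $s$-representation, that is, as the isotropy representation of a semisimple Riemannian symmetric space. Di Scala and Vittone \cite[Theorem 1]{DV} proved the same for coisotropic submanifolds of complex space forms, those whose normal spaces are mapped into the tangent spaces by the complex structure. For complex submanifolds there is an analogous theorem \cite{AD,DV}, which has been sharpened to classification results \cite{CDO2,DV2,CaO}.

For coisotropic submanifolds, and already for Euclidean ones, the converse question remained: does every $s$-representation occur? Heintze and Olmos \cite{HO} computed the normal holonomy of the orbits of $s$-representations. This realizes all irreducible $s$-representations except those of the following eleven spaces, written up to local isomorphism:
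\begin{equation}\label{list}
\begin{gathered}
G_2,\qquad F_4,\qquad E_8,\qquad G_2/SO(4),\qquad F_4/Sp(3)Sp(1),\\
F_4/Spin(9),\qquad E_6/SU(6)Sp(1),\qquad E_6/Spin(10)U(1),\\
E_7/Spin(12)Sp(1),\qquad E_8/Spin(16),\qquad E_8/E_7Sp(1).
\end{gathered}
\end{equation}
The problem is discussed in the survey \cite{CDO1}, which reports that Tezlaff ruled out $Spin(9)$ for the focal manifolds of the Ferus--Karcher--M\"unzner hypersurfaces. To our knowledge none of the eleven cases had been decided for general submanifolds. We call the isotropy representations of the spaces \eqref{list} \emph{forbidden}.

Our main result gives the theorem of Di Scala and Vittone its optimal form.

\begin{thm}\label{main}
Fix $c\in\R$. A connected group of orthogonal transformations is the restricted normal holonomy group of a coisotropic submanifold of some complex space form of holomorphic curvature $c$ if and only if it acts as the holonomy representation of a Riemannian symmetric space and none of its irreducible factors is forbidden.
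\end{thm}

The theorem is local, and assumes neither homogeneity nor any condition on the principal curvatures. For Lagrangian submanifolds it restricts the intrinsic geometry.

\begin{cor}\label{lag}
The restricted Levi-Civita holonomy group of a Lagrangian submanifold of a complex space form has no forbidden factor. In particular, no open subset of a Riemannian product having one of the spaces \eqref{list}, or its dual, as a factor admits a Lagrangian isometric immersion into a complex space form.
\end{cor}

The same proof completes Olmos' theorem.

\begin{thm}\label{real}
Fix $\kappa\in\R$. A connected group of orthogonal transformations is the restricted normal holonomy group of a submanifold of some real space form of curvature $\kappa$ if and only if it acts as the holonomy representation of a Riemannian symmetric space and none of its irreducible factors is forbidden.
\end{thm}

The passage to the Hopf pull-back is taken from \cite{DV}. The closest earlier work on the shape operators of a non-transitive holonomy factor is that of Olmos and Ria\~no-Ria\~no \cite{OR1,OR2}, who characterize orbits of $s$-representations under additional hypotheses such as homogeneity or minimality. Our approach is to regard the shape operators as a representation of the positive part of an affine Lie algebra. The decomposition of such representations by evaluation points, and the vanishing of extensions used in Step 1 of Lemma \ref{cod}, are standard in representation theory \cite{NSS,NS}; we include the proofs we need. Our final obstruction concerns the Casimir operator on an exterior square. Conditions of this kind appear in another context in \cite{MS}.

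Section \ref{prel} collects the preliminaries. In Section \ref{excl} we exclude the forbidden representations, and in Section \ref{exam} we realize all the others. Section \ref{lagr} deals with Lagrangian submanifolds.

\section{Preliminaries and basic facts}\label{prel}

\subsection{Submanifolds and Hopf fibrations}
Let $M$ be a connected non-degenerate submanifold, with spacelike normal bundle $\nu M$, of a pseudo-Riemannian manifold of constant curvature $\kappa$. Let $\alpha$ be its second fundamental form and $A$ its shape operator. The equations of Gauss and Ricci are
\begin{align}
\la R(X,Z)Y,W\ra={}&\kappa\big(\la Z,Y\ra\la X,W\ra-\la X,Y\ra\la Z,W\ra\big)\label{gauss}\\
&+\la\alpha(Z,Y),\alpha(X,W)\ra-\la\alpha(X,Y),\alpha(Z,W)\ra,\notag\\
\la R^\perp(X,Z)\xi,\zeta\ra={}&\la[A_\xi,A_\zeta]X,Z\ra.\label{ricci}
\end{align}
The Codazzi equation says that $\la(\nabla_XA)_\xi Y,Z\ra$ is symmetric in $X,Y,Z$.

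We call $M$ \emph{admissible} if it is Riemannian, or if it is Lorentzian and at each point some timelike tangent vector is annihilated by all the commutators $[A_\xi,A_\zeta]$. In both cases these commutators generate a Lie algebra of semisimple operators with imaginary eigenvalues.

We use the following results of \cite{Ol} and \cite[Theorem 1 and Section 3]{DV}.

\begin{theorem}\label{known}
Let $M$ be a submanifold of a real space form or a coisotropic submanifold of a complex space form.
\begin{enumerate}
\item The normal space is an orthogonal sum $V_0\oplus\dots\oplus V_k$, and the restricted normal holonomy group is a product $\Phi_1\times\dots\times\Phi_k$, where $\Phi_i$ acts on $V_i$ as an irreducible $s$-representation and trivially on the other summands.
\item Suppose that $M$ is coisotropic and $c\neq0$. Let $\hat M$ be its pull-back, by the Hopf fibration, to the sphere or the anti-de Sitter space. Then $M$ and $\hat M$ have equivalent restricted normal holonomy representations, and the commutators of the shape operators of $\hat M$ annihilate the Hopf vector field. In particular $\hat M$ is admissible.
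\end{enumerate}
\end{theorem}

\subsection{The forbidden representations}\label{forb}
From now until the end of Section \ref{excl}, $\g=\k\oplus\p$ is a Cartan decomposition, with involution $\theta$, of one of the real simple Lie algebras
\[
\g_2^\C,\ \f_4^\C,\ \e_8^\C,\ \g_{2(2)},\ \f_{4(4)},\ \f_{4(-20)},\ \e_{6(2)},\ \e_{6(-14)},\ \e_{7(-5)},\ \e_{8(8)},\ \e_{8(-24)}.
\]
The forbidden representations are those of the connected groups $K\subset SO(\p)$ with Lie algebra $\ad\k$. The inner product of $\p$ is the restriction of a positive multiple $B$ of the Killing form. We fix an orthonormal basis $\{\xi_i\}$ of $\p$, a $(-B)$-orthonormal basis $\{a_j\}$ of $\k$ and a maximal abelian subalgebra $\t\subset\k$. We put $\k'=[\k,\k]$.

In the first three cases $\g^\C=\k^\C\oplus\k^\C$, and $\theta$ exchanges the summands. In the other eight, $\theta$ is inner and $\t^\C$ is a Cartan subalgebra of the simple algebra $\g^\C$. In all cases:
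\begin{itemize}
\item $[\k',\p]=\p$ and $[\p,\p]=\k$;
\item a proper ideal of $\g^\C$ meets neither $\k'$ nor $\p^\C$ outside $0$;
\item the non-zero weights of $\t$ on $\p^\C$ have multiplicity one;
\item every non-trivial irreducible $\g^\C$-module has at least six $\t$-weights.
\end{itemize}

\subsection{A loop algebra}
Consider the graded Lie algebra
\[
\cL=(\p^\C\otimes t\,\C[t^2])\oplus(\k^\C\otimes t^2\C[t^2])\subset\g^\C\otimes\C[t].
\]
A linear map $A$ from $\p$ to a Lie algebra is called \emph{compatible} if
\begin{equation}\label{comp}
\textstyle\sum_l[\eta_l,\zeta_l]=0\quad\Longrightarrow\quad\sum_l[A_{\eta_l},A_{\zeta_l}]=0\qquad(\eta_l,\zeta_l\in\p).
\end{equation}

\begin{lema}\label{pres}
Every compatible map $A$ into a complex Lie algebra extends to a unique homomorphism $\varphi$ on $\cL$ with $\varphi(\xi t)=A_\xi$.
\end{lema}

\begin{proof}
Let $\mathcal F$ be the quotient of the free Lie algebra on $\p^\C$ by the ideal generated by the kernel of the bracket $\Lambda^2\p^\C\to\k^\C$. The algebra $\k^\C$ acts on $\mathcal F$ by derivations, and the natural map $\mathcal F\to\cL$ is bijective in degrees $1$ and $2$. We must show that it is an isomorphism.

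Let $\mathfrak n$ be the sum of the positive root spaces of $\k^\C$. By \cite[Chapter 8]{Kac}, $\mathfrak n\ltimes\cL$ is the positive part of an untwisted affine Kac--Moody algebra. (If $\g$ is complex, then $\cL\cong\k^\C\otimes t\C[t]$.) Its Chevalley generators $e_i$ are the simple root vectors of $\k^\C$, of degree $0$, and the lowest weight vectors of $\p^\C t$, of degree $1$. The latter correspond to the marked nodes of the Kac diagram. By the Gabber--Kac theorem \cite[Theorem 9.11]{Kac}, the Serre relations $(\ad e_i)^{1-a_{ij}}e_j=0$, $i\ne j$, are defining relations for this positive part.

If $i$ is marked, then $a_{ij}\geq-1$ for all $j$. Indeed the marked roots are long, except for $\f_{4(-20)}$, where the marked node is the short end node of $F_4^{(1)}$ and its only neighbour is short. Two marked nodes occur only for $\e_{6(-14)}$, and they are not adjacent. So every Serre relation has degree at most $2$ in $t$, and therefore holds in $\mathfrak n\ltimes\mathcal F$. Since the $e_i$ generate $\mathfrak n\ltimes\mathcal F$, we obtain an inverse of the map $\mathfrak n\ltimes\mathcal F\to\mathfrak n\ltimes\cL$.
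\end{proof}

\begin{lema}\label{crt}
Every finite-dimensional representation $\varphi$ of $\cL$ factors through a natural surjection
\[
\cL\longrightarrow\cL/\cL_{\geq2m}\ \oplus\ \bigoplus_{z\in\Sigma}\g^\C\otimes\C[t]/(t-z)^m,
\]
where $m\geq1$ and $\Sigma$ is a finite set of non-zero complex numbers with distinct squares.
\end{lema}

\begin{proof}
The polynomials $f\in\C[t^2]$ with $\varphi(\k'\otimes t^2f)=0$ form a subspace of finite codimension. It is an ideal, because $\k'$ is perfect. For $f\neq0$ in this ideal, bracketing twice with $\p t$ shows that $\ker\varphi$ contains $\p^\C\otimes t^3f\,\C[t^2]$ and $\k^\C\otimes t^4f\,\C[t^2]$. Choose $m$ and $\Sigma$ so that $t^4f$ divides $t^{2m}\prod_{z}(t^2-z^2)^m$, and apply the Chinese remainder theorem.
\end{proof}

We write $\varphi_0$ and $\varphi_z$ for the commuting representations of the summands, and $\rho_z$ for the restriction of $\varphi_z$ to $\g^\C\otimes1$. The first summand is nilpotent. One may enlarge $\Sigma$, and one may replace $z$ by $-z$, which replaces $\rho_z$ by $\rho_z\circ\theta$.

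\section{The forbidden factors do not occur}\label{excl}

\subsection{The strategy}
We shall prove the following.

\begin{prop}\label{flat}
Let $M$ be admissible and let $E$ be a parallel subbundle of $\nu M$ with fibre $\p$, whose restricted holonomy group is contained in $K$. Then $E$ is flat.
\end{prop}

This gives the ``only if'' parts of Theorems \ref{main} and \ref{real}. Indeed, by Theorem \ref{known} it suffices to exclude a forbidden factor $(V_i,\Phi_i)$ for an admissible submanifold. On the universal cover such a factor would define a non-flat parallel subbundle with holonomy group $K$.

The proof uses the three fundamental equations in turn.
\begin{enumerate}
\item By the Ricci equation, the tangent space is a module over several commuting copies of $\g$.
\item By the Codazzi equation, most connection coefficients between weight vectors vanish.
\item On a suitable submodule, the Gauss equation then becomes an algebraic identity which no representation of $\g$ satisfies.
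\end{enumerate}

Suppose that $E$ is not flat, and restrict to an open set where its curvature has no zeros. A \emph{$K$-frame} is a local isometric identification of $E$ with $\p$ in which $\nabla^\perp=d+\ad\sigma$, with $\sigma$ a $\k$-valued $1$-form. Let $\Theta$ be the $\k$-valued curvature of $\sigma$. By \eqref{ricci},
\begin{equation}\label{theta}
\la[A_\xi,A_\zeta]X,Z\ra=B(\Theta(X,Z),[\xi,\zeta])\qquad(\xi,\zeta\in\p).
\end{equation}
So $A|_\p$ is compatible. Also by \eqref{ricci}, $A_\eta$ commutes with $A_\xi$ for $\xi\in E$ and $\eta\perp E$. All tensors will be extended complex multilinearly.

\subsection{The Ricci equation}
Let $T$ be the tangent space at a point.

\begin{lema}\label{shape}
There is a unique decomposition
\begin{equation}\label{dec}
A_\xi=\sum_{z\in\Sigma}z\rho_z(\xi)+N_\xi\qquad(\xi\in\p),
\end{equation}
where $\Sigma\subset(0,\infty)$ is finite, the $\rho_z$ are commuting non-zero representations of $\g$ on $T$, and the $N_\xi$ commute with each other and with every $\rho_z(\g)$. Moreover:
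\begin{enumerate}
\item[(a)] $\rho_z(\g)$ lies in the Lie algebra generated by the $A_\xi$, $\xi\in\p$. The operators in $\rho_z(\k)$ are skew-symmetric and those in $\rho_z(\p)$ are symmetric.
\item[(b)] For $\Gamma\subset\Sigma$, let $T_\Gamma$ be the sum of the irreducible submodules of $T$ on which $\rho_z$ is non-trivial exactly for $z\in\Gamma$. Then $T=\bigoplus_\Gamma T_\Gamma$ orthogonally, and $T_\Gamma$ is spacelike for $\Gamma\neq\emptyset$.
\end{enumerate}
\end{lema}

\begin{proof}
Apply Lemmas \ref{pres} and \ref{crt} to $A$, choosing $\Sigma$ so that $f=\prod_z(t^2-z^2)$ is real. The real algebra $\k'\otimes t^2\R[t^2]$ is generated by $\k't^2$, so it acts by semisimple operators, since $M$ is admissible. On the other hand, the image of $\k'\otimes t^2f\,\R[t^2]$ in the finite-dimensional quotient $\mathfrak l$ of Lemma \ref{crt} lies in $[\mathfrak l,\operatorname{rad}\mathfrak l]$. So it acts by nilpotent operators, and hence by zero. It follows that $\varphi_z$ vanishes on $\k'\otimes(t-z)\C[t]$, and therefore on the ideal $\g^\C\otimes(t-z)\C[t]$ which this generates. Thus $\varphi_z(x\otimes h)=h(z)\rho_z(x)$. We discard the points with $\rho_z=0$.

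For $a\in\k$ we have $\varphi(at^2)=\sum_z z^2\rho_z(a)+\varphi_0(at^2)$. The left side and the sum are semisimple, while the last term is nilpotent and commutes with them. Hence the last term is zero, and the operators $N_\xi=\varphi_0(\xi t)$ commute. This gives \eqref{dec} with complex $z$.

The eigenvalues of $\varphi(at^2)$ and of $\rho_z(a)$ are imaginary. Taking differences of eigenvalues on an irreducible summand on which $\rho_z$ is non-trivial, we see that $z^2$ is real. By interpolation with real polynomials, $\rho_z(a)$ and $z\rho_z(\xi)$ belong to the real Lie algebra generated by the $A_\xi$. They are respectively skew-symmetric and symmetric.

Suppose that $z$ is imaginary. For $\xi\in\p$ the symmetric operator $z\rho_z(\xi)$ is semisimple with imaginary eigenvalues. As the metric has index at most one, it has rank at most two. So the eigenvalues of $\ad\xi$ on $\g$ are among $0,\pm\lambda,\pm2\lambda$ for some $\lambda$, and $2\lambda$ has multiplicity at most one if $\g^\C$ is simple. This is false for generic $\xi$ if $\g$ has real rank at least two. It is also false for $\f_{4(-20)}$, whose restricted roots $\lambda,2\lambda$ have multiplicities $8,7$. So $z$ is real, and we take it positive. This proves existence and (a). Uniqueness follows from $\varphi(xt^j)=\sum_z z^j\rho_z(x)$ for $j\geq2$, which is a consequence of \eqref{dec}.

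The orthogonality in (b) follows from (a). The module $T_\Gamma$ has a positive definite inner product for which all $\rho_z(\k)$ are skew-symmetric and all $\rho_z(\p)$ are symmetric. The metric is given, with respect to it, by an operator commuting with the $\rho_z$. The sum of the negative eigenspaces of this operator is a submodule of dimension at most one. It is therefore trivial, and so it is zero if $\Gamma\neq\emptyset$.
\end{proof}

By \eqref{theta} and \eqref{dec},
\begin{equation}\label{curv}
\Theta(X,Z)=-\sum_{z,j}z^2\la\rho_z(a_j)X,Z\ra\,a_j.
\end{equation}
In particular $\Sigma\neq\emptyset$. We put $\rho_z=0$ for $z\notin\Sigma$.

By uniqueness, the data in \eqref{dec} are semialgebraic functions of the matrices of the $A_\xi$. Their domain has a finite partition into smooth submanifolds on which $|\Sigma|$ is constant and they are smooth \cite[Section 2.9]{BCR}. The preimages of these submanifolds in $M$ are locally closed, so one of them has an interior point $p$. Near $p$ the numbers $z$ and the representations $\rho_z$ are smooth, and we use $\Sigma$ also as a fixed set of indices.

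Choose a $K$-frame with $\sigma_p=0$. Representations of a semisimple Lie algebra are rigid, so $TM$ has a local frame in which all the $\rho_z$ are constant. In this frame the metric is $\la F\cdot,\cdot\ra_p$, where $F$ commutes with the $\rho_z$ and $F(p)=1$. After changing the frame by $F^{-1/2}$, the metric is constant as well. Put $\rho=\sum_z\rho_z$ and write the Levi-Civita connection as
\[
\nabla=d+\rho(\sigma)+\omega,
\]
where $\omega$ takes skew-symmetric values. Differentiating \eqref{dec} gives
\begin{equation}\label{nabla}
(\nabla_XA)_\xi=[\omega_X,A_\xi]+\sum_zX(z)\rho_z(\xi)+F_{X,\xi},
\end{equation}
where $F_{X,\xi}=X(N_\xi)-N_{[\sigma(X),\xi]}$ commutes with every $\rho_z(\g)$.

\subsection{The Codazzi equation}
A \emph{weight vector} is a common eigenvector $X\in T^\C$ of all the $\rho_z(\t)$. We denote its weight for $\rho_z$ by $\wt_zX$. Two weight vectors $X,Y$ are \emph{opposite} if $\wt_zX+\wt_zY=0$ for every $z$. If they are not opposite, then $\la GX,Y\ra=0$ for every operator $G$ commuting with the $\rho_z(\g)$.

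Put $q(\Gamma)=\max\Gamma/\min\Gamma$ and $q(\emptyset)=1$. The next lemma holds at every point near $p$.

\begin{lema}\label{cod}
Let $\Gamma\neq\emptyset$ and $q(\Gamma')\leq q(\Gamma)$. Let $X,Y\in T_\Gamma^\C$ and $e\in T_{\Gamma'}^\C$ be weight vectors. If $\la\omega_XY,e\ra\neq0$ or $\la\omega_eX,Y\ra\neq0$, then one of the following holds:
\begin{enumerate}
\item[(i)] $X$ and $Y$ are opposite;
\item[(ii)] $\Gamma'=\Gamma$, and $e$ is opposite to $X$ or to $Y$;
\item[(iii)] $\Gamma'\subset\frac12\Gamma$, and $\wt_zX+\wt_zY+\wt_{z/2}e=0$ for all $z\in\Gamma$.
\end{enumerate}
\end{lema}

\begin{proof}
Let $\cW=(T_\Gamma\otimes T_\Gamma\otimes T_{\Gamma'})^\C$, identified by the metric with a space of trilinear forms. A superscript $(k)$ denotes the action on the $k$-th factor. For $s$ in the plane $\{s\in\C^3:s_1+s_2+s_3=0\}$ put
\[
D_s(\xi)=s_1A_\xi^{(1)}+s_2A_\xi^{(2)}+s_3A_\xi^{(3)},\qquad H_s=\bigcap_{\xi\in\p}\ker D_s(\xi).
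\]
Each $D_s$ is compatible. In the corresponding representation of $\cL$, the algebra $\rho_z(\g)^{(k)}$ appears at the point $s_kz$.

Define $\Psi(\xi)\in\cW$ by $\Psi(\xi)(X,Y,e)=\la(\nabla_XA)_\xi Y,e\ra$. The relations in \eqref{comp} are $K$-invariant, so they may be differentiated covariantly. This gives
\begin{equation}\label{cocycle}
\sum_l\big(D_s(\eta_l)\Psi(\zeta_l)-D_s(\zeta_l)\Psi(\eta_l)\big)=0\quad\text{whenever}\quad\sum_l[\eta_l,\zeta_l]=0,
\end{equation}
for $s=(0,1,-1)$. By the Codazzi equation it also holds for $s=(1,0,-1)$. By linearity it holds for every $s$.

\smallskip
\emph{Step 1. For generic $s$ there is a unique $w_s\in\cW$ such that $\Psi(\xi)=D_s(\xi)w_s$ for all $\xi$.}

Fix $z\in\Gamma$. For generic $s$, the numbers $z_1=s_1z$ and $z_2=s_2z$ are non-zero, and neither agrees up to sign with any other of the points $s_kz'$. By \eqref{cocycle}, the operators
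\[
(w,\lambda)\mapsto(D_s(\xi)w+\lambda\Psi(\xi),0)
\]
on $\cW\oplus\C$ form a compatible map. Decompose the resulting representation $\tilde\varphi$ of $\cL$ as in Lemma \ref{crt}. The representations $\tilde\rho_{z_1}$ and $\tilde\rho_{z_2}$ act on $\cW$ as $\rho_z^{(1)}$ and $\rho_z^{(2)}$, so neither annihilates a non-zero vector of $\cW$. In particular $H_s=0$.

By complete reducibility, $\tilde\rho_{z_1}$ annihilates a vector $v=(-w_s,1)$. Every component of $\tilde\varphi$ other than $\tilde\varphi_{z_1}$ commutes with $\tilde\rho_{z_1}$ and maps $v$ into $\cW$. Hence it annihilates $v$. In particular $\tilde\rho_{z_2}$ does, and by the same argument so does $\tilde\varphi_{z_1}$. Thus $\cL$ annihilates $v$, which is the claim.

The function $w_s$ is rational and homogeneous of degree $-1$. Wherever $H_s=0$, the map $w\mapsto D_s(\cdot)w$ has a left inverse which is regular in $s$. So $w_s$ is regular there, and $\Psi=D_sw_s$ still holds.

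\smallskip
\emph{Step 2. If $s\neq0$ and $H_s\neq0$, then $s$ is proportional to one of}
\begin{align*}
s^0&=(1,-1,0),\\
s^1&=(0,1,-1),\quad s^2=(1,0,-1)&&(\text{only if }\Gamma'=\Gamma),\\
s^3&=(1,1,-2)&&(\text{only if }\Gamma'\subset\tfrac12\Gamma).
\end{align*}

An element of $H_s$ is annihilated by the copy of $\g$ at each non-zero point. So every non-zero element of one of the sets $\pm s_1\Gamma$, $\pm s_2\Gamma$, $\pm s_3\Gamma'$ belongs to another of them. This settles the cases where some $s_k$ vanishes.

Suppose that none vanishes. If $|s_1|>|s_2|$, then both $s_1\max\Gamma$ and $s_2\min\Gamma$ lie in $\pm s_3\Gamma'$, which contradicts $q(\Gamma')\leq q(\Gamma)$. By symmetry $|s_1|=|s_2|$. If $s_1/s_2$ were not real, both $s_1\Gamma$ and $s_2\Gamma$ would lie on the line $\R s_3$, which is absurd. Since $s_3\neq0$, we get $s_1=s_2$, and then $2\Gamma'\subset\Gamma$.

Let $u\in H_{s^k}$. Since $u$ is annihilated by the copy of $\t$ at each point, $u(X,Y,e)\neq0$ implies (i) if $k=0$, (ii) if $k=1,2$, and (iii) if $k=3$.

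\smallskip
\emph{Step 3. The poles of $w_s$ are simple.}

Suppose there is a pole of order $n\geq2$ at $s^k$. Put $s=s^k+\varepsilon s'$, with $s'$ independent of $s^k$, and write $w_s=\varepsilon^{-n}u+\varepsilon^{1-n}u'+\cdots$ with $u\neq0$. Then
\begin{equation}\label{pole}
D_{s^k}(\xi)u=0,\qquad D_{s^k}(\xi)u'+D_{s'}(\xi)u=0.
\end{equation}
The operators $D_{s^k}(\xi)$ and $D_{s'}(\xi)$ commute, so $D_{s'}(\xi)u$ lies in both the kernel and the image of $D_{s^k}(\xi)$. Unless $k=3$ and $\Gamma'=\emptyset$, the operator $D_{s^k}(\xi)$ is diagonalizable for $\xi\in\p$, by Lemma \ref{shape}(b). Then $u\in H_s$ for every $s$, contrary to Step 1.

In the remaining case take $s'=s^0$. Write $\cW=\cW_0\oplus\cW_1$, where $\cW_0$ is the trivial isotypic component for the representations $\rho_z^{(1)}+\rho_z^{(2)}$, $z\in\Gamma$, and $\cW_1$ is its invariant complement. Both are preserved by $D_{s^3}$, and $H_{s^3}\subset\cW_0$. Put $S_\xi=\sum_z z\rho_z(\xi)$. The $\cW_1$-component of the second equation in \eqref{pole} is
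\[
D_{s^3}(\xi)u'_1+2S^{(1)}_\xi u=0 .
\]
Choose a full flag of $T_\emptyset^\C$ invariant under the commuting operators $N_\xi$. Take its smallest member $T'$ such that $u,u_1'\in T_\Gamma^\C\otimes T_\Gamma^\C\otimes T'$, and pass to the quotient of $T'$ by the preceding member. On this quotient $N_\xi$ is a scalar, so $D_{s^3}(\xi)$ becomes diagonalizable. It commutes with $S_\xi^{(1)}$. As before, the classes $\bar u,\bar u_1'$ satisfy $S^{(1)}_\xi\bar u=0$ and $D_{s^3}(\xi)\bar u_1'=0$ for all $\xi$. The first equation gives $\bar u=0$, since the $S_\xi$ generate the $\rho_z(\g)$. The second gives $\bar u'_1=0$, since $\bar u_1'$ has no trivial component. This contradicts the choice of $T'$.

\smallskip
\emph{Step 4. Conclusion.}

Let $\ell_k$ be a non-zero linear form vanishing at $s^k$, with $\ell_0(s)=s_3$. By partial fractions,
\[
w_s=\sum_k\frac{u_k}{\ell_k(s)},\qquad u_k\in H_{s^k}.
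\]
If $\Gamma'\neq\Gamma$, then \eqref{nabla} shows that the form $\omega'(X,Y,e)=\la\omega_XY,e\ra$ satisfies $\Psi=D_{s^1}\omega'$. As $H_{s^1}=0$, we have $\omega'=w_{s^1}$, and the assertion for $\omega'$ follows from Step 2. If $\Gamma'=\Gamma$, the assertion for $\omega'$ is that for $\omega''(X,Y,e)=\la\omega_eX,Y\ra$ with the vectors permuted. So it remains to treat $\omega''$.

Each term $D_su_k/\ell_k(s)$ is independent of $s$. Therefore
\[
\Psi(\xi)=(A^{(3)}_\xi-A^{(1)}_\xi)u_0+D_{s^0}(\xi)\sum_{k\neq0}\frac{u_k}{\ell_k(s^0)}.
\]
Put $y=\omega''-\sum_{k\neq0}u_k/\ell_k(s^0)$. Define operators $y_e$ and $u_e$ on $T_\Gamma^\C$ by $\la y_eX,Y\ra=y(X,Y,e)$ and $\la u_eX,Y\ra=u_0(X,Y,e)$. Every $u_e$ commutes with the $A_\xi$, and hence with the $\rho_z(\g)$. By the Codazzi equation, $\Psi(\xi)(X,Y,e)=\la(\nabla_eA)_\xi X,Y\ra$. Comparing with \eqref{nabla} we find
\[
[y_e,A_\xi]=-\sum_z\rho_z(\xi)\big(zu_e+e(z)\big)+G,
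\]
where $G=u_{A_\xi e}-u_eN_\xi-F_{e,\xi}$ commutes with the $\rho_z(\g)$.

Let $y'_e$ be the component of $y_e$ in the invariant complement of the commutant of the $\rho_z(\g)$ in $\operatorname{End}(T_\Gamma^\C)$. Then
\[
[y'_e,A_\xi]=-\sum_z\rho_z(\xi)\big(zu_e+e(z)\big).
\]
The right side commutes with $A_\xi$, which is diagonalizable on $T_\Gamma$. So both sides vanish. Then $y_e'$ commutes with every $\rho_z(\g)$, that is, $y'_e=0$. Thus $y(X,Y,e)\neq0$ implies (i). Together with Step 2, this proves the assertion for $\omega''$.
\end{proof}

\subsection{The Gauss equation}
Among the non-empty sets $\Gamma$ with $T_\Gamma\neq0$ at $p$, consider those with the largest value of $q(\Gamma)$. Among these, fix one with the smallest $\max\Gamma$. Then Lemma \ref{cod} applies at $p$ to every $\Gamma'$ with $T_{\Gamma'}\neq0$, and $T_{\Gamma/2}=0$. As above, $S_\xi=\sum_z z\rho_z(\xi)$.

\begin{lema}\label{G}
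Let $X,Y,Z,W\in T_\Gamma^\C$ be weight vectors at $p$, no two of which are opposite. If $|\Gamma|\geq2$, assume also that for some $z$ the sum of their four weights $\wt_z$ is non-zero. Then
\begin{multline}\label{GG}
\sum_i\big(\la S_{\xi_i}Z,Y\ra\la S_{\xi_i}X,W\ra-\la S_{\xi_i}X,Y\ra\la S_{\xi_i}Z,W\ra\big)\\
=-\sum_{z,j}z^2\la\rho_z(a_j)X,Z\ra\la\rho(a_j)Y,W\ra.
\end{multline}
\end{lema}

\begin{proof}
The identity operator, the $N_\xi$, and the $A_\eta$ with $\eta\perp E$ commute with the $\rho_z(\g)$. So they contribute nothing to \eqref{gauss}, and the left side of \eqref{GG} equals $\la R(X,Z)Y,W\ra$.

Extend the four vectors with constant components in our frame. Since $\sigma_p=0$, at $p$ we have
\[
R(X,Z)=\rho(\Theta(X,Z))+X(\omega_Z)-Z(\omega_X)+[\omega_X,\omega_Z]-\omega_{\omega_XZ-\omega_ZX}.
\]
By \eqref{curv}, the first term gives the right side of \eqref{GG}. The functions $\la\omega_ZY,W\ra$ and $\la\omega_XY,W\ra$ vanish near $p$, by Lemma \ref{cod} with $\Gamma'=\Gamma$. So the two derivative terms contribute nothing.

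Expand the remaining terms using dual bases $\{e\},\{e^*\}$ of weight vectors of each $T_{\Gamma'}^\C$. We obtain a sum of products of two coefficients of the kinds treated in Lemma \ref{cod}. One coefficient involves $e$ and two of our four vectors, and the other involves $e^*$ and the other two. Suppose such a product is non-zero. Alternative (i) is excluded by hypothesis.

If $\Gamma'=\Gamma$, both factors satisfy (ii). Since $e$ and $e^*$ are opposite, two of the four vectors are then opposite, a contradiction. If $\Gamma'\neq\Gamma$, both factors satisfy (iii). Here $\Gamma'\neq\emptyset$, since otherwise (iii) reduces to (i), and $\Gamma'\neq\frac12\Gamma$ by the choice of $\Gamma$. So $|\Gamma|\geq2$. Adding the two relations (iii) shows that the four weights have sum zero for every $z$, again a contradiction.
\end{proof}

\subsection{Proof of Proposition \ref{flat} when $|\Gamma|\geq2$}
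Take $z\neq z'$ in $\Gamma$ and an irreducible summand $U_z\otimes U_{z'}\otimes U'$ of $T_\Gamma^\C$. Here $U_z$ and $U_{z'}$ are non-trivial modules for $\rho_z$ and $\rho_{z'}$, and $U'$ is a module for the remaining copies of $\g$. Let $e_{\pm\gamma}\in\p^\C$ be vectors of $\t$-weights $\pm\gamma\neq0$ with $B(e_\gamma,e_{-\gamma})=1$. By the facts listed in Section \ref{forb}, we can choose weight vectors
\begin{itemize}
\item $x\in U_z$, of weight $\lambda$, with $e_\gamma x\neq0$;
\item $y\in U_{z'}$, of weight $\mu$, with $e_{-\gamma}y\neq0$;
\item $x'\in U_z$, of weight different from $\pm\lambda$ and $\pm(\lambda+\gamma)$;
\item $y'\in U_{z'}$, of weight different from $\pm\mu$ and $\pm(\mu-\gamma)$.
\end{itemize}
With any weight vector $v\in U'$, put $X=x\otimes y'\otimes v$ and $Z=x'\otimes y\otimes v$. Choose weight vectors $Y,W\in T_\Gamma^\C$ with $\la\rho_z(e_\gamma)X,Y\ra\neq0$ and $\la\rho_{z'}(e_{-\gamma})Z,W\ra\neq0$.

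The weights of $X$ and $Y$ add up to $-\gamma$ at the index $z$ and to zero at every other index. Those of $Z$ and $W$ add up to $\gamma$ at $z'$ and to zero elsewhere. For each of the other four pairs, the sum of the weights is non-zero at both $z$ and $z'$. So Lemma \ref{G} applies.

An operator in $\rho_{z''}(\g^\C)$ changes only the weight at the index $z''$. Hence all its matrix coefficients on those four pairs vanish, and \eqref{GG} becomes
\[
0=\sum_i\la S_{\xi_i}X,Y\ra\la S_{\xi_i}Z,W\ra=zz'\la\rho_z(e_\gamma)X,Y\ra\la\rho_{z'}(e_{-\gamma})Z,W\ra.
\]
The second equality holds because $\gamma$ has multiplicity one in $\p^\C$. The right side is non-zero, a contradiction.\hfill$\Box$

\subsection{Proof of Proposition \ref{flat} when $|\Gamma|=1$}
Now $V=T_\Gamma^\C$ is a $\g^\C$-module without trivial summands, and we omit $\rho_z$ from the notation. Let $V_\lambda$ be its $\t$-weight spaces. The operator
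\[
\Omega=\sum_i\xi_i\otimes\xi_i-\sum_ja_j\otimes a_j
\]
on $V\otimes V$ is half the difference between the Casimir operator of the tensor product and the sum of those of the two factors.

\smallskip
\emph{Claim 1. If $\lambda+\mu\neq0$, then $\Omega$ preserves the subspace $V_\lambda\wedge V_\mu$ of $\Lambda^2V$.}

Let $X,Y,Z,W$ be weight vectors, no two opposite. The factor $z^2$ cancels in \eqref{GG}. The cyclic sum of its left side over $X,Z,Y$ vanishes, because the $\xi_i$ act symmetrically. So the cyclic sum of the right side vanishes too, that is,
\[
-\sum_j\la a_jX,Z\ra\la a_jY,W\ra=\sum_j\big(\la a_jZ,Y\ra\la a_jX,W\ra-\la a_jX,Y\ra\la a_jZ,W\ra\big).
\]
Substituting this in \eqref{GG} gives $\la\Omega(X\wedge Z),Y\wedge W\ra=0$.

Take $X\in V_\lambda$ and $Z\in V_\mu$. The components of $\Omega(X\wedge Z)$ lie in spaces $V_{\lambda'}\wedge V_{\mu'}$ with $\lambda'+\mu'=\lambda+\mu$. If $\{\lambda',\mu'\}\neq\{\lambda,\mu\}$, we may take any $Y\in V_{-\lambda'}$ and $W\in V_{-\mu'}$, so that component vanishes. This proves Claim 1.

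\smallskip
\emph{Claim 2. $V$ has a non-degenerate $\g^\C$-invariant symmetric bilinear form $\beta$.}

All representations of $G_2$, $F_4$ and $E_8$ are orthogonal, so only $\e_{6(2)}$, $\e_{6(-14)}$ and $\e_{7(-5)}$ need to be considered. Write $\theta=\operatorname{Ad}k_0$, with $k_0\in\exp\t$ in the simply connected complex group. We can arrange that $k_0^2=1$. For $E_6$ the centre has order three, and we replace $k_0$ by $k_0^3$. For $\e_{7(-5)}$ we take $k_0=\exp(\pi i\gamma^\vee)$ for a suitable root $\gamma$; its centralizer has type $A_1+D_6$. Then $k_0$ acts on $V$ as an orthogonal involution. Since $\la xX,Y\ra=-\la X,\theta(x)Y\ra$ for $x\in\g^\C$, the form $\beta(X,Y)=\la k_0X,Y\ra$ is symmetric and invariant. This proves Claim 2.

\smallskip
Let $U$ be an irreducible summand of $V$, and let $V'$ be the sum of the isotypic components of $U$ and $U^*$. On $V'$ the form $\beta$ is non-degenerate and the Casimir operator is a scalar. So on $\Lambda^2V'\cong\mathfrak{so}(V',\beta)$ the operator $\Omega$ has the same eigenspaces as the Casimir operator.

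Let $\mathfrak h$ be the Cartan subalgebra of $\g^\C$ which centralizes $\t$, and choose positive roots. Let $\mathfrak s$ be a simple ideal of $\g^\C$ acting non-trivially on $U$, and let $e_\delta$ be a vector for its highest root $\delta$. Note that $\delta|_\t\neq0$.

\smallskip
\emph{Claim 3. $e_\delta$ vanishes on all but at most two $\t$-weight spaces of $U$.}

Regard $e_\delta$ as an element of $\Lambda^2V'$. It is an eigenvector of the Casimir operator, with the eigenvalue of the module $\mathfrak s$. Let $v$ be a lowest weight vector of $U$, of $\t$-weight $-\lambda$, and put $\mu=\delta|_\t-\lambda$. Let $P$ be the component of $e_\delta$ in $V'_\lambda\wedge V'_\mu$. As an operator, $P$ agrees with $e_\delta$ on $V'_{-\lambda}+V'_{-\mu}$ and vanishes on the other $\t$-weight spaces.

The vector $P$ has $\mathfrak h$-weight $\delta$. By Claim 1, the Casimir operator acts on it by the same scalar as on $e_\delta$. An irreducible module having $\delta$ as a weight has strictly larger Casimir eigenvalue unless $\delta$ is its highest weight. Hence $P$, like $e_\delta$, commutes with all positive root vectors. Since $Pv=e_\delta v$, and $U$ is generated from $v$ by the positive root vectors, $P=e_\delta$ on $U$. This proves Claim 3.

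\smallskip
Write $U=U_1\otimes U_2$, where $U_1$ is an irreducible $\mathfrak s$-module and $U_2$ is a module for the other simple ideal, if there is one. The operator $e_\delta$ is injective on every weight space of $U_1$ whose weight $\lambda$ satisfies $\lambda(\delta^\vee)<0$.

The weights of $U_1$ include all short roots (all roots, for type $E$), or else the weights of a minuscule module of dimension $27$ or $56$. For $F_4$, $E_6$, $E_7$ and $E_8$ this gives at least six weights with $\lambda(\delta^\vee)<0$. For $G_2$ it gives two, and there are more unless $\dim U_1=7$, because then the long roots are weights too. If $U_2$ is non-trivial, its weights produce at least six $\t$-weight spaces of $U$ on which $e_\delta\neq0$. So Claim 3 forces $\mathfrak s$ to be of type $G_2$ and $U$ to be its $7$-dimensional module.

In this last case $\Lambda^2U\cong\mathfrak s\oplus U$, and the two summands have different Casimir eigenvalues. Let $\gamma$ be a short root. The $\gamma$-weight space of $\Lambda^2U$ is the sum of the two lines $U_\gamma\wedge U_0$ and $U_{\gamma'}\wedge U_{\gamma''}$, where $\gamma',\gamma''$ are the short roots with sum $\gamma$. By Claim 1 these are the eigenlines of $\Omega$, so one of them contains the root vector $e_\gamma\in\mathfrak s$. Then $e_\gamma$ has rank two on $U$. But its Jordan blocks have sizes $3,2,2$, so it has rank four. This contradiction completes the proof of Proposition \ref{flat}.\hfill$\Box$

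\section{The remaining representations occur: end of the proof of Theorems \ref{main} and \ref{real}}\label{exam}

\subsection{Real space forms}
We recall the examples of Heintze and Olmos. They proved that the normal holonomy group of a full orbit $\tilde K\cdot v$ of an $s$-representation is the image of the isotropy group $\tilde K_v$ acting on the normal space \cite{HO}.

Every non-compact real simple Lie algebra $\g=\k\oplus\p$ outside the list of Section \ref{forb} is the non-compact semisimple part of the Levi factor of a maximal parabolic subalgebra of a simple algebra $\tilde\g$. For the classical algebras one takes the next member of the same family: $\mathfrak{sl}(n,\mathbb F)\subset\mathfrak{sl}(n+1,\mathbb F)$, or, for the algebra of a form, the algebra obtained by adding a hyperbolic plane. The six other cases are given by the chains
\[
\e_{6(6)}\subset\e_{7(7)}\subset\e_{8(8)},\qquad\e_{6(-26)}\subset\e_{7(-25)}\subset\e_{8(-24)},\qquad\e_6^\C\subset\e_7^\C\subset\e_8^\C.
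\]
So there is $v\in\tilde\p$ whose centralizer in $\tilde\p$ is $\R v\oplus\p$. The cone over $\tilde K\cdot v$ has normal space $\p$, and its restricted normal holonomy is the $s$-representation on $\p$.

Take a product of such cones with a line in $\R^{d+1}$. This realizes any product of non-forbidden irreducible $s$-representations with a trivial factor of any dimension $d$. The submanifold is real analytic, so each connected open piece has the same restricted normal holonomy. The normal connection is conformally invariant and real space forms are locally conformally flat. Hence the example can be placed in any open subset of any real space form of the same dimension. This finishes the proof of Theorem \ref{real}.\hfill$\Box$

\subsection{Complex space forms}
Use the standard coordinates on $\C^n$, on an affine chart of $\C P^n$, or on the ball model of $\C H^n$. The torus $T^n$ acts by holomorphic isometries, rotating the coordinates. The points with positive real coordinates form a totally geodesic Lagrangian submanifold $Q$ of constant curvature. The $T^n$-orbit of $x\in Q$ has tangent space $JT_xQ$ at $x$. The following construction, which is the usual saturation by a polar action, transfers the examples above.

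\begin{prop}
If $N\subset Q$ is a submanifold, then $M=T^n\cdot N$ is coisotropic and has the same restricted normal holonomy as $N\subset Q$.
\end{prop}

\begin{proof}
We have $M\cong T^n\times N$. For $x\in N$, the space $\nu_xM$ is the normal space of $N$ in $Q$. So $J\nu_xM\subset JT_xQ\subset T_xM$, and by invariance $M$ is coisotropic.

Extend a normal field of $N$ in $Q$ to a $T^n$-invariant normal field $\xi$ of $M$. In directions tangent to $N$ the two normal connections agree, because $Q$ is totally geodesic. Complex conjugation is an isometry which preserves $M$ and $\xi$. It acts as the identity on $\nu_xM$ and as $-1$ on $JT_xQ$. Hence $\nabla^\perp_X\xi=0$ for $X\in JT_xQ$. Thus $\nu M$, with its connection, is the pull-back of the normal bundle of $N$ by the projection $T^n\times N\to N$.
\end{proof}

Taking for $N$ the examples of the previous subsection, we obtain the ``if'' part of Theorem \ref{main}.\hfill$\Box$

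\section{Lagrangian submanifolds: Proof of Corollary \ref{lag}}\label{lagr}

A Lagrangian submanifold is coisotropic, and $J:TM\to\nu M$ carries its Levi-Civita connection to its normal connection \cite[Section 4]{DV}. So the first assertion follows from Theorem \ref{main}. If $M$ is isometric to an open subset of a product having one of the spaces \eqref{list}, or its dual, as a factor, then the isotropy representation of that space is a factor of the restricted holonomy of $M$. This is excluded by the first assertion.\hfill$\Box$

\end{document}
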